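\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\td}{\tilde d}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}

\title{\bf A note on Dielectric Branes in Intersecting Fluxbranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brecher and Saffin found that the supergravity solutions for $N$ F-strings or D4-branes expanding into a spherical D6-brane have two branches, whose radii agree with the worldvolume theory up to numerical factors. They also argued that the smaller sphere is radially stable. We fix the numerical factors and extend the correspondence to intersecting flux 7-branes, in which the D6-brane is an ellipsoid. On the worldvolume, we prove that the Myers potential is a lower bound on the full Hamiltonian, for any shape and gauge field, and that two ellipsoids saturate it. The smaller is therefore energetically stable beyond radial and beyond linear perturbations. The matching supergravity solutions exist when one magnetic field exceeds the sum of the others. Their axes, charge and energy equal the worldvolume values, after a renormalization of one field and of the tension which disappears at weak field. At the edge of this range, the smaller F-string solution becomes a smooth soliton with four supercharges.
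\end{abstract}

\section{Introduction}

A magnetic fluxbrane arises when flat space is reduced along a translation combined with a rotation. The same reduction of a Euclidean rotating black hole gives a spherical D6-brane supported by the flux~\cite{dowker}. Costa \emph{et al}~\cite{costa} and Emparan~\cite{emparan01} applied the construction to rotating M-branes, so that the sphere carries dissolved D4-brane or F-string charge. Their solutions are the natural candidates for a gravitational description of the dielectric effect~\cite{emparan97,myers}, and spherical probes in the flux 7-brane were already studied in~\cite{costa}.

Brecher and Saffin~\cite{bs} made the comparison quantitative. They showed that supergravity allows two radii, and that these depend on the charge in the same way as the two extrema of the worldvolume potential. They did not recover the numerical factors, and the energy they found differs from the worldvolume energy. Their stability argument, based on the sign of a conical deficit, covers radial perturbations only.

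Rotating in several planes gives intersecting fluxbranes, which can be supersymmetric~\cite{gutperle,russo,figueroa}. The neutral instantons for their decay were analysed for two planes in~\cite{bs03}, where the allowed twists were found to fill a diamond, and for four planes in~\cite{lee}. In a separate line of work, regular supersymmetric M2-branes were built by fibring a worldvolume circle over the transverse space~\cite{chen,vpz}, and supersymmetric AdS solitons were studied in~\cite{ar,ago}. We will see that the dielectric brane connects these two subjects.

In section~\ref{s:wv} we consider a D6-brane in an intersection of flux 7-branes with fields $B_1\ge B_2,\dots,B_m\ge0$. We show that its Hamiltonian is bounded below by the Myers potential, regarded as a function of the enclosed volume. The brane may have any shape, leave the core of the fluxbrane, vary along its flat directions and carry any gauge field. For $B_1>B_2+\dots+B_m$, and below a maximum charge, two explicit ellipsoids saturate the bound. The smaller minimizes the energy among all configurations which enclose no more volume than the larger, and the larger is unstable.

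In section~\ref{s:sugra} we turn to supergravity. Regularity leads to the same inequality on the fields and to the same two branches. The axes, the charge and the energy agree with the worldvolume values at all field strengths, once $B_1$ and the D6-brane tension are renormalized by amounts which do not depend on $N$ and which vanish as $B_1R_{11}\to0$. This requires a correction to the energy given in~\cite{bs}. In subsection~\ref{s:bps} we follow the smaller F-string solution to $B_1=B_2+B_3+B_4$, where it stays smooth and becomes supersymmetric.

The stability proof belongs to the worldvolume theory. We do not determine the fluctuation spectrum of the non-supersymmetric supergravity solutions at finite $B_1R_{11}$.

\section{Ellipsoidal D6-branes from D4-branes and F-strings -- the worldvolume theory}
\label{s:wv}

As in~\cite{bs}, we set $(d,\td)=(3,6)$ for F-strings and $(6,3)$ for D4-branes. Write eleven-dimensional flat space as $\bM^{d-1}\times\mathbb R_\tau\times\bE^{\td+2}$. The last factor contains $m=4$ or $m=2$ orthogonal planes, with polar coordinates $(x_i,\phi_i)$ and area forms $J_i$. For $\td=3$ there is one further coordinate, $x_0$. We identify points a parameter distance $2\pi R_{11}$ apart along
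\be\label{K}
K=\partial_\tau+\xi,\qquad \xi=B_1\partial_{\phi_1}-\sum_jB_j\partial_{\phi_j}.
\ee
Throughout, $i$ runs from $1$ to $m$ and $j$ from $2$ to $m$. Reflecting and relabelling the planes, we may take $B_1\ge B_j\ge0$. We call the subspace $x_1=0$ the core. It is a copy of $\bE^{\td}$, with Cartesian coordinates $X^I$. A quantity labelled by $j$ is assigned to both coordinates of the $j$th plane, and $B_0=0$.

With $\Lambda=1+|\xi|^2$, the reduction gives the string frame background
\be\label{bg}
\begin{gathered}
\dd s^2=\Lambda^{1/2}\left[\dd s^2(\bM^{d-1})+\hat g\right],\qquad
\hat g=\dd s^2(\bE^{\td+2})-\frac{(\xi^\flat)^2}{\Lambda},\\
e^{2\Phi}=\Lambda^{3/2},\qquad C_{[1]}=\frac{\xi^\flat}{\Lambda},
\end{gathered}
\ee
where norms and $\flat$ refer to the flat metric. The dual field strength $F_{[8]}$ is the reduction of $\iota_K*_{11}\dd K^\flat$, and $\dd K^\flat=2(B_1J_1-\sum_jB_jJ_j)$ is constant. Up to a sign, which we absorb in the orientation of the brane, we can therefore write $C_{[7]}=\epsilon(\bM^{d-1})\wedge{\cal C}$ with
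\be\label{WZ}
\int_\Sigma{\cal C}=2B_1V-\int_\Sigma x_1^2\,\dd\phi_1\wedge\beta,\qquad
\beta=\sum_jB_j\star J_j .
\ee
Here $\Sigma$ is a closed $(\td-1)$-surface in $\bE^{\td+2}$, $V$ is the signed volume enclosed by its projection onto the core, and $\star$ is the Hodge dual on the core.

We use static gauge along $\bM^{d-1}$, and take its spatial coordinates $z$ to be periodic. At each $z$, the cross-section of the D6-brane is then an arbitrary smoothly immersed sphere $\Sigma$, with flat area element $\dd A$. Let $T=T_6/g_s$, and absorb $\lambda=2\pi\alpha'$ into the Born-Infeld field strength $F$. The Born-Infeld and Chern-Simons actions give the Hamiltonian density~\cite{bt}
\be\label{Ham}
\frac{\cal H}{T}=\Lambda^{1/4}\left[g^{MN}\tilde P_M\tilde P_N+g_{ab}\tilde E^a\tilde E^b+e^{-2\Phi}\det(g+F)_{ab}\right]^{1/2}-{\cal C},
\ee
where all indices are spatial. The quantities $\tilde P$ and $\tilde E$ are the momentum and the electric displacement, in units of $T$, with their Chern-Simons contributions removed.

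The density $b$ of dissolved charge on $\Sigma$ is
\be\label{b}
b\,\dd A=F|_\Sigma\quad\mbox{(D4)},\qquad
b\,\dd A=\tilde E^z\pm\tfrac12\,C_{[1]}\wedge F\wedge F|_\Sigma\quad\mbox{(F1)}.
\ee
By the Bianchi identity or Gauss' law, its integral does not depend on $z$ or on time. We fix
\be
T\int_\Sigma b\,\dd A=NT_0,
\ee
where $N>0$ and $T_0$ is the tension of a D4-brane or an F-string. The energy per unit volume of the $z$ directions is $E=\langle\int_\Sigma{\cal H}\rangle$, the brackets denoting the average over $z$.

\subsection{A lower bound on the energy}

The argument has three steps. The first two are in the spirit of generalized calibrations~\cite{gpt}, and the third uses the isoperimetric inequality.

\emph{The gauge field.} We drop $\tilde P$ from (\ref{Ham}) and use $g_{ab}\tilde E^a\tilde E^b\ge\Lambda^{1/2}(\tilde E^z)^2$. The matrix $g+F$ is the sum of $\Lambda^{1/2}\dd z^2$ and a matrix with non-negative symmetric part. The Schur complement of the $\Sigma$ block of the latter also has non-negative symmetric part, so
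\[
\det(g+F)\ge\Lambda^{(d-2)/2}\det(g+F)|_\Sigma .
\]
Let $\xi_\parallel$ and $\xi_\perp$ be the parts of $\xi$ tangent and normal to $\Sigma$. In a flat orthonormal frame, $\det\hat g|_\Sigma=(1+|\xi_\perp|^2)/\Lambda$. Let $\pm{\rm i}f_k$ be the pairs of eigenvalues of $\Lambda^{-1/2}\hat g^{-1}F$ on $\Sigma$. Since $d+\td=9$, we obtain
\be\label{step0}
\frac{\cal H}{T}+{\cal C}\ge\Lambda^{1/2}\Big[(1+|\xi_\perp|^2)\prod_k(1+f_k^2)+\tilde E^2\Big]^{1/2}\dd A,
\ee
where $\tilde E\,\dd A=\tilde E^z$ for F-strings, and $\tilde E$ is dropped for D4-branes.

Now choose any $\chi,s\ge0$ with $\chi^2+s^2=1$, and note that $\Lambda^{1/2}$ is the length of the vector $(\chi,\sqrt{s^2+|\xi|^2})$. We claim that
\be\label{step1}
\frac{\cal H}{T}+{\cal C}\ge\Big(\chi b+\sqrt{s^2+|\xi|^2}\Big)\dd A .
\ee
For D4-branes, the square bracket in (\ref{step0}) equals $1+|\xi_\perp|^2+b^2$, and the claim follows from the Cauchy-Schwarz inequality. For F-strings, the bracket is at least $(1+|f_1f_2|)^2+\tilde E^2$. The coefficient of $\dd A$ in (\ref{step0}) is then at least
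\[
\chi\tilde E+(1+|f_1f_2|)\sqrt{s^2+|\xi|^2}.
\]
Evaluating (\ref{b}) in a $\hat g$-orthonormal frame gives $|b-\tilde E|\le|\xi_\parallel||f_1f_2|$. Since $\chi|\xi_\parallel|\le\sqrt{s^2+|\xi|^2}$, the claim follows again.

\emph{The projection onto the core.} Let $\nu\,\dd A$ be the vector area element of the projection of $\Sigma$. Let $\cos\gamma$ be the length of the restriction to $\Sigma$ of the unit one-form $x_1\dd\phi_1$, with $\cos\gamma=0$ where $x_1=0$. The projection removes this direction, so $|\nu|\le\sin\gamma$. The form $\beta$ is dual to $\sum_jB_jJ_j$, so its value on any orthonormal frame is at most $\max_jB_j\le B_1$. Hence
\[
|x_1^2\,\dd\phi_1\wedge\beta|\le B_1x_1\cos\gamma\,\dd A
\]
on $\Sigma$. Using the Cauchy-Schwarz inequality once more,
\be\label{step2}
\sqrt{s^2+|\xi|^2}\,\dd A+x_1^2\,\dd\phi_1\wedge\beta\ge\Big(s^2+\sum_jB_j^2x_j^2\Big)^{1/2}|\nu|\,\dd A .
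\ee

\emph{The shape.} Choose angles $0\le\theta_j\le\pi/2$, and set $\theta_0=\pi/2$. Denote by ${\bf x}_j$ and $\nu_j$ the components of $X$ and $\nu$ in the $j$th plane. Pairing the vector $(B_j{\bf x}_j,s)$ with a vector of length $|\nu|$, we have
\be\label{step3}
\Big(s^2+\sum_jB_j^2x_j^2\Big)^{1/2}|\nu|\ge\sum_jB_j\cos\theta_j\,{\bf x}_j\cdot\nu_j+s\Big(\sum_I\sin^2\theta_I\,\nu_I^2\Big)^{1/2}.
\ee
The first term on the right integrates to $2V\sum_jB_j\cos\theta_j$. Combining this with (\ref{WZ}), (\ref{step1}) and (\ref{step2}), every cross-section obeys
\be\label{master}
\int_\Sigma{\cal H}\ge\chi NT_0+sT\int_\Sigma\Big(\sum_I\sin^2\theta_I\,\nu_I^2\Big)^{1/2}\dd A-2TV\Big(B_1-\sum_jB_j\cos\theta_j\Big).
\ee

If $B_1\le\sum_jB_j$, we take $\chi=1$ and $\cos\theta_j=B_1/\sum_kB_k$, with $k\ge2$, and find
\be\label{bpswv}
E\ge NT_0 .
\ee
No expanded configuration can then have less energy than its constituents.

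Suppose instead that $B_1>\sum_jB_j$. Define a length $L$, and numbers $y_j\ge1$, by
\be\label{Lwv}
y_j(y_j-1)=B_j^2L^2,\qquad 2B_1L=\td-1+2\sum_j(y_j-1),
\ee
and put $y_0=1$. The second equation can be written as
\[
2B_1=\frac{\td-m}{L}+\sum_j\sqrt{4B_j^2+L^{-2}} .
\]
Its right hand side decreases strictly from infinity to $2\sum_jB_j$, so there is exactly one solution. We choose $\sin^2\theta_j=1/y_j$. Then $B_j\cos\theta_j=(y_j-1)/L$, and the last bracket in (\ref{master}) equals $(\td-1)/2L$.

Let $|S^p|$ be the area of the unit $p$-sphere. We introduce a dimensionless radius $\rho$ and a dimensionless charge $n$ through
\be\label{dimless}
|V|=\frac{|S^{\td-1}|\,(\rho L)^{\td}}{\td\,\prod_jy_j},\qquad
n=\frac N{N_*},\qquad N_*T_0=\frac{T\,|S^{\td-1}|\,L^{\td-1}}{\prod_jy_j}.
\ee
After the rescaling $X^I\to\sqrt{y_I}\,X^I$, the projected surface encloses the same volume as a ball of radius $\rho L$. The remaining integral in (\ref{master}) is its area divided by $\prod_jy_j$. This area is at least $|S^{\td-1}|(\rho L)^{\td-1}$, by the isoperimetric inequality, which holds for the signed volume of self-intersecting hypersurfaces too~\cite{almgren}. Thus
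\[
\int_\Sigma{\cal H}\ge N_*T_0\Big(\chi n+s\rho^{\td-1}-\frac{\td-1}{\td}\rho^{\td}\Big).
\]
Maximizing over $\chi$ on each cross-section, we arrive at
\be\label{bound}
E\ge N_*T_0\,\langle\cV(\rho)\rangle,\qquad
\cV(\rho)=\sqrt{n^2+\rho^{2(\td-1)}}-\frac{\td-1}{\td}\,\rho^{\td}.
\ee
The function $\cV$ is the potential of~\cite{emparan97,myers}. There it was obtained by evaluating the energy of round spheres in flat space. Here it bounds the energy of every configuration in the curved background (\ref{bg}).

\subsection{The two ellipsoids and their stability}

The non-zero extrema of $\cV$ satisfy
\be\label{nrho}
n^2=\rho^{2(\td-2)}-\rho^{2(\td-1)},
\ee
and at an extremum
\be\label{Vcrit}
\cV=\rho^{\td-2}-\frac{\td-1}{\td}\rho^{\td},\qquad s=\rho,\qquad\chi=\sqrt{1-\rho^2}.
\ee
For $n^2<(\td-2)^{\td-2}/(\td-1)^{\td-1}$ there are two roots, $\rho_-<\rho_+$. The potential decreases for $\rho<\rho_-$, increases between the roots and decreases thereafter.

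For either root, consider the $z$-independent configuration
\be\label{ell}
x_1=0,\qquad\sum_Iy_I(X^I)^2=\rho^2L^2,\qquad b=\frac{\chi}{\sqrt{\Lambda-\chi^2}},
\ee
with $\tilde P=0$. For D4-branes we set $\tilde E^a=0$. For F-strings we set the magnetic field to zero and take $\tilde E^a$ along $z$. The constraints of the Hamiltonian theory then hold.

This configuration saturates each of our inequalities. The vector $\xi$ is tangent to the ellipsoid, and $b$ has been chosen to give equality in (\ref{step1}). Equality in (\ref{step2}) holds because $x_1=0$. The normal is parallel to $y_IX^I$, so the two vectors paired in (\ref{step3}) are proportional to $(B_j{\bf x}_j,s)$ and $(B_j{\bf x}_j,\rho)$, which coincide. Finally, the rescaled surface is a round sphere.

It remains to check the charge. From (\ref{Lwv}) we have $\sum_Iy_I^2(X^I)^2=L^2(\Lambda-\chi^2)$ on the ellipsoid, so that $b=\chi\,X\cdot\nu/(\rho^2L)$. Therefore
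\[
T\int_\Sigma b\,\dd A=\frac{T\chi\,\td\,V}{\rho^2L}=N_*T_0\,\chi\rho^{\td-2}=NT_0,
\]
as required.

The difference of the two sides of (\ref{bound}) is non-negative and vanishes on (\ref{ell}), so it is stationary there. Since $\cV'(\rho_\pm)=0$, the energy is itself stationary at fixed charge. Both ellipsoids are thus exact static solutions, with energies $E_\pm=N_*T_0\cV(\rho_\pm)$.

The bound now settles their energetic stability. \emph{Every configuration of charge $N$ whose cross-sections all have $\rho\le\rho_+$ satisfies $E\ge E_-$.} No smallness of the deformation is assumed. Moreover $E_-<N_*T_0\cV(0)=NT_0$, so the smaller ellipsoid is a bound state, and the threshold in (\ref{bpswv}) is sharp. Any continuous, $z$-independent deformation which takes it beyond $\rho_+$ must pass through an energy of at least $E_+$.

To see that the larger ellipsoid is unstable, take as trial configurations the larger solutions for nearby fields $B_1'$, with the same $N$ and $B_j$. On the core, $B_1$ enters the energy only through the term $-2TB_1V$. Each trial configuration is stationary for its own $B_1'$, so along this family
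\be\label{trial}
\dd E=2T(B_1'-B_1)\,\dd V .
\ee
Lowering $B_1'$ increases $L$. Since
\[
\frac{\dd\log y_j}{\dd\log L}=\frac{2(y_j-1)}{2y_j-1}<1
\]
and $m<\td$, it also increases $N_*$. Then $n$ falls, $\rho_+$ rises, and $V\propto\rho_+^{\td}LN_*$ rises. Hence $\dd B_1'/\dd V<0$, and by (\ref{trial}) the energy has a non-degenerate maximum along the family at $B_1'=B_1$.

For F-strings with $B_1=B_2+B_3+B_4$ and all $B_j>0$, the bound (\ref{bpswv}) is also attained. In this case $\theta_j=0$ and $s=0$, and equality holds for $x_1=0$, $\sum_jB_jx_j^2=C$ and $b=1/|\xi|$. Here $\int b\,\dd A=6V/C$. Using $T^{-1}=(2\pi)^3R_{11}\lambda^3$ and $T_0=1/\lambda$, the charge fixes
\be\label{Cwv}
C^2=8NR_{11}\lambda^2B_2B_3B_4 .
\ee
This ellipsoid exists for every $N$, and is a global minimum of the energy.

\section{The supergravity description}
\label{s:sugra}

We start from the black M2- and M5-branes with all $m$ rotation parameters~\cite{cy,ten,ho}. We continue the time coordinate, one worldvolume coordinate and the rotation parameters, as was done for one parameter in~\cite{costa,emparan01}. The result is
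\be\label{sol}
\dd s^2=H^{-2/d}\,\dd s^2(\bM^{d-1})+H^{2/\td}\,G,\qquad
A_{[d]}=\frac{U\sinh\alpha}{H}\,\epsilon(\bM^{d-1})\wedge\omega,
\ee
where
\be
\begin{gathered}
G=\dd\tau^2+\frac{1+S}{1-h}\,\dd r^2+r^2\dd\mu_0^2+\sum_i(r^2-l_i^2)(\dd\mu_i^2+\mu_i^2\dd\phi_i^2)-\frac UH\,\omega^2,\\
\omega=\cosh\alpha\,\dd\tau-\sum_il_i\mu_i^2\dd\phi_i,\qquad
h=\frac{k}{r^{\td}}\prod_i\frac{r^2}{r^2-l_i^2},\\
S=\sum_i\frac{l_i^2\mu_i^2}{r^2-l_i^2},\qquad U=\frac h{1+S},\qquad H=1+U\sinh^2\alpha .
\end{gathered}
\ee
The direction cosines obey $\mu_0^2+\sum_i\mu_i^2=1$, with $\mu_0$ absent for the M2-brane. For the M5-brane, $A_{[6]}$ is the dual potential. We take $k>0$, and $\alpha$ and the $l_i$ real. At $k=0$ the metric is flat, with $x_i=\mu_i\sqrt{r^2-l_i^2}$ and $x_0=r\mu_0$.

For $r>\max|l_i|$ the function $h$ decreases strictly from infinity to zero, so $h=1$ at a unique radius $r_H$. With respect to the other terms in $G$, the one-form $\omega$ has squared norm $\cosh^2\alpha+S$, and
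\[
1-\frac UH(\cosh^2\alpha+S)=\frac{1-h}{H}.
\]
So $G$ is positive definite for $r>r_H$. At $r_H$ it degenerates along the vector dual to $\omega$, which is proportional to
\be
v=\partial_\tau-\sum_i\Omega_i\partial_{\phi_i},\qquad
\Omega_i=\frac{l_i}{a_i^2\cosh\alpha},\qquad a_i^2=r_H^2-l_i^2 .
\ee
Near this bolt, $G(v,\cdot)=O(r-r_H)$ and
\[
G(v,v)=\frac{(1+S)(1-h)}{\cosh^2\alpha}+O\big((r-r_H)^2\big).
\]
The metric is therefore smooth, on $\bM^{d-1}\times\mathbb R^2\times S^{\td+1}$, if the orbits of $v$ close with period $2\pi R_{11}$, where
\be\label{period}
\frac1{R_{11}}=-\frac{h'(r_H)}{2\cosh\alpha}=\frac{\td+2\sum_il_i^2/a_i^2}{2r_H\cosh\alpha}.
\ee
On the bolt $\omega(v)\,U/H=1/\cosh\alpha$ is constant, so the potential is also smooth after a gauge transformation.

We reduce along $K=v+R_{11}^{-1}\partial_{\phi_1}$. This is the vector (\ref{K}) if
\be\label{Om}
\Omega_1=\frac1{R_{11}}-B_1,\qquad\Omega_j=B_j,
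\ee
and we assume $0<B_1R_{11}\le1$. The fixed point set of $K$ is $\{r=r_H,\ \mu_1=0\}$. There $K$ rotates the two normal planes at equal rates, and elsewhere it acts freely. The ten-dimensional solution thus contains a single D6-brane, of topology $\bM^{d-1}\times S^{\td-1}$, and approaches (\ref{bg}) at infinity.

The flux of the M-branes is quantized in the usual way~\cite{bs}. Since $T=2\pi R_{11}/2\kappa_{10}^2$ and $\td\,|S^{\td+1}|=2\pi|S^{\td-1}|$, the condition can be written as
\be\label{charge}
NT_0=\frac{T\,|S^{\td-1}|}{R_{11}}\,k\cosh\alpha\sinh\alpha .
\ee

\subsection{The axes of the ellipsoid}

We wish to solve (\ref{period}), (\ref{Om}) and (\ref{charge}) at fixed $R_{11}$, $B_i$ and $N$. The equations decouple in the variables
\be
L=r_H\cosh\alpha,\qquad\rho=\frac1{\cosh\alpha},\qquad y_i=\frac{r_H^2}{a_i^2}.
\ee
Indeed, the definition of $\Omega_i$ and the condition (\ref{period}) become
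\be\label{Lsg}
y_i(y_i-1)=\Omega_i^2L^2,\qquad\frac{2L}{R_{11}}=\td+2\sum_i(y_i-1),
\ee
in which $\rho$ does not appear. The second equation is equivalent to
\[
\frac2{R_{11}}=\frac{\td-m}{L}+\sum_i\sqrt{4\Omega_i^2+L^{-2}} .
\]
By monotonicity, it has a solution if and only if $R_{11}\sum_i|\Omega_i|<1$, and the solution is then unique. This is the diamond of~\cite{bs03}, for any number of planes and any charge. By (\ref{Om}), the condition reads
\be
B_1>\sum_jB_j,
\ee
which is the threshold we met on the worldvolume.

The remaining parameters are $r_H=\rho L$, $l_i^2=r_H^2(1-1/y_i)$ and $k=r_H^{\td}/\prod_iy_i$. Now define
\be\label{ren}
\hat B_1=\frac1{R_{11}}-\sqrt{\Omega_1^2+\frac1{4L^2}},\qquad
Z=\frac{L}{R_{11}y_1}=\Big(1-\hat B_1R_{11}+\frac{R_{11}}{2L}\Big)^{-1}.
\ee
Neither quantity depends on $N$. Since $2\hat B_1L=2L/R_{11}-2y_1+1$, the equations (\ref{Lsg}) reduce to (\ref{Lwv}) with $B_1$ replaced by $\hat B_1$. The charge condition (\ref{charge}) becomes
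\be\label{Nsg}
N=N_*\,\rho^{\td-2}\sqrt{1-\rho^2},\qquad
N_*T_0=\frac{ZT\,|S^{\td-1}|\,L^{\td-1}}{\prod_jy_j}.
\ee
This is (\ref{nrho}), with $T$ replaced by $ZT$ in (\ref{dimless}). There are thus exactly two solutions below the maximum charge, and none above it. In each of them the D6-brane lies on the ellipsoid (\ref{ell}), with semi-axes $a_j=\rho L/\sqrt{y_j}$ and $a_0=\rho L$.

This identification of the shape does not rest on a choice of coordinates. On the fixed point set we have $x_j=a_j\mu_j$ and $l_j=B_ja_j^2\cosh\alpha$, so that
\[
\omega=\cosh\alpha\,\xi^\flat,\qquad S=|\xi|^2\cosh^2\alpha,\qquad
\frac UH=\frac1{\Lambda\cosh^2\alpha}.
\]
Hence $G$ restricts to $\hat g$. With $\chi=\tanh\alpha$, we also find $H=\Lambda/(\Lambda-\chi^2)=1+b^2$, where $b$ is the charge density in (\ref{ell}). The induced eleven-dimensional metric is therefore
\be\label{open}
\dd s^2|_{\rm D6}=(1+b^2)^{-2/d}\left[\dd s^2(\bM^{d-1})+(1+b^2)\,\hat g|_\Sigma\right].
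\ee
The worldvolume solution has $F=b\,\dd A$ for D4-branes, and $F=\chi\,\epsilon(\bM^2)$ for F-strings. In both cases, (\ref{open}) is conformal to its open string metric $g-Fg^{-1}F$~\cite{sw}. The two descriptions agree point by point on the brane.

\subsection{Energetics}

We compute the ADM energy in eleven dimensions, relative to twisted flat space. At large $r$ we have $U\simeq k/r^{\td}$. Write the radial, spherical and spatial worldvolume components of the metric, including $\tau$, as their flat values times $1+c_rU$, $1+c_SU$ and $1+c_AU$. The off-diagonal terms fall off too quickly to contribute, and the ADM integral gives
\be
E=\frac{|S^{\td+1}|\,k}{2\kappa_{10}^2}\Big[(\td+1)(c_r-c_S)+\td(\td+1)c_S+\td\sum_Ac_A\Big].
\ee
From (\ref{sol}) we read off
\[
c_r-c_S=1,\qquad c_S=\frac2{\td}\sinh^2\alpha,\qquad
\sum_Ac_A=-1-\frac{2(d-1)}d\sinh^2\alpha .
\]
Since $2\td(d-1)/d=\td+2$ in both cases, we find
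\be\label{Esg}
E=\frac{|S^{\td+1}|\,k}{2\kappa_{10}^2}\left(1+\td\sinh^2\alpha\right)
=N_*T_0\Big(\rho^{\td-2}-\frac{\td-1}{\td}\rho^{\td}\Big).
\ee
By (\ref{Vcrit}), this is exactly $N_*T_0\cV(\rho_\pm)$.

The expression in~\cite{bs} has $\td+2$ in place of the $1$ in (\ref{Esg}). The first law provides a check. At fixed $R_{11}$ and $B_i$, equations (\ref{Nsg}) and (\ref{Esg}) give $\dd E=T_0\tanh\alpha\,\dd N$ on both branches, and $\tanh\alpha$ is the value of the potential $A_{[d]}$ along $v$ at the bolt. In particular, $E$ is stationary in $\rho$ where $N$ is maximal. The expression in~\cite{bs} is monotonic in $\rho$, and does not have this property.

We conclude that \emph{the axes, charge and energy of both supergravity solutions are those of the worldvolume solutions with $B_1\to\hat B_1$ and $T\to ZT$, for every allowed $N$ and $B_i$.}

Finally, let $R_{11}\to0$ at fixed $B_i$ and $n$. Since $\hat B_1<B_1$, the length $L$ is bounded below by its worldvolume value. From (\ref{ren}),
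\be
0<B_1-\hat B_1<\frac1{8\Omega_1L^2}=O(R_{11}),\qquad Z=1+O(R_{11}).
\ee
In the ten-dimensional regime, then, the agreement involves no adjustable factor. For a single fluxbrane, our $L$ and $n$ are the quantities $AR_{11}$ and $N_S$ of~\cite{bs}, and their limits are
\be
\begin{aligned}
L&=\frac1{B_1},& n&=\tfrac12B_1^2\lambda N&&\mbox{(D4)},\\
L&=\frac5{2B_1},& n&=8\Big(\frac{2B_1}5\Big)^5R_{11}\lambda^2N&&\mbox{(F1)}.
\end{aligned}
\ee
These are the worldvolume values given in~\cite{bs}, numerical factors included, when the constant 8-form field strength used there is set to its true value $2B_1$.

\subsection{Supersymmetric solutions: F-strings at the threshold}
\label{s:bps}

As $B_1$ decreases to $\sum_jB_j$, the length $L$ diverges, and the larger solution moves off to infinite size. We follow the smaller F-string solution, with all four $\Omega_i$ positive, at fixed
\[
Q=k\cosh\alpha\sinh\alpha=8NR_{11}^2\lambda^2 .
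\]
For large $L$ we have $y_i\simeq\Omega_iL$, and so $Q\simeq\rho^4L^2/\prod_i\Omega_i$. Although $r_H$ and $\alpha$ diverge, the $a_i$ have finite limits:
\be\label{Csg}
a_i^2=\frac C{\Omega_i},\qquad
C^2=Q\prod_i\Omega_i=8NR_{11}\lambda^2B_2B_3B_4\,(1-B_1R_{11}).
\ee
This reproduces (\ref{Cwv}), with the renormalized tension. The energy (\ref{Esg}) tends to $NT_0$.

To take the limit of the fields, set $u=r^2-r_H^2$ and
\[
P=\prod_i(u+a_i^2),\qquad w=\sum_i\frac{\mu_i^2}{u+a_i^2},\qquad\sigma=\sum_i\mu_i^2\dd\phi_i .
\]
Then $h\to C^2Q/P$, $H\to1+Q/(Pw)$ and $\omega/\cosh\alpha\to\dd\tau-C\sigma$. Completing the square in $\dd\tau$, and dropping a constant from the potential, we obtain
\be\label{bps}
\begin{gathered}
\dd s^2=H^{-2/3}\left[\dd s^2(\bM^2)+(\dd\tau+\cA)^2\right]+H^{1/3}\dd s_8^2,\\
A_{[3]}=-H^{-1}\epsilon(\bM^2)\wedge(\dd\tau+\cA),\qquad\cA=\frac{CQ}{Pw}\,\sigma,\\
\dd s_8^2=\frac{w\,\dd u^2}{4(1-h)}+\sum_i(u+a_i^2)(\dd\mu_i^2+\mu_i^2\dd\phi_i^2)-\frac hw\,\sigma^2 .
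\end{gathered}
\ee
The convergence is smooth for $u>0$, so (\ref{bps}) solves the field equations. Near $u=0$, the part of $G$ along $u$ and $v$ is
\[
w\left[\frac{\dd u^2}{4(1-h)}+C^2(1-h)\,\dd\tau^2\right].
\]
Smoothness requires $1/R_{11}=C\sum_ia_i^{-2}=\sum_i\Omega_i$, which is the threshold condition. We thus have a smooth soliton on $\bM^2\times\mathbb R^2\times S^7$ for every $N$ and all positive $B_j$ with $B_1=\sum_jB_j<1/R_{11}$.

Locally, (\ref{bps}) belongs to the class of fibred M2-branes of~\cite{chen,vpz}, and Calabi-Yau metrics like $\dd s_8^2$ are known to arise as limits of Euclidean Kerr metrics~\cite{lp}. For equal $\Omega_i$, the base is the resolved cone over $S^7/\mathbb Z_4$ used in~\cite{vpz}. Dropping the $1$ in $H$ gives AdS solitons of the kind studied in~\cite{ar,ago}. What we add is the continuous family of smooth solutions with fluxbrane asymptotics, and its identification as the endpoint of the dielectric branch. We now verify supersymmetry for the whole family.

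First, $\dd s_8^2$ is locally Calabi-Yau. Introduce flat complex coordinates $Y_i=\mu_i\sqrt{u+a_i^2}\,e^{{\rm i}\phi_i}$. The ellipsoids of constant $u$ have unit normal $\hat n_i=Y_i/((u+a_i^2)\sqrt w)$, and
\[
\sum_i\overline{\hat n}_i\,\dd Y_i=e+{\rm i}e',\qquad e=\tfrac12\sqrt w\,\dd u,\qquad e'=\frac\sigma{\sqrt w}.
\]
If the flat metric is written as $e^2+e'^2+\dd s_\perp^2$, then
\[
\dd s_8^2=\frac{e^2}{1-h}+(1-h)e'^2+\dd s_\perp^2 .
\]
Its Hermitian form is the flat one, and so is closed. Define
\be
\zeta_i=Y_i\exp\int\frac{h\,\dd u}{2(1-h)(u+a_i^2)} .
\ee
Then $(Y_i/\zeta_i)\dd\zeta_i$ equals $\hat n_i\,(e/(1-h)+{\rm i}e')$ plus the transverse part of $\dd Y_i$. It is of type $(1,0)$, so the $\zeta_i$ are holomorphic coordinates. Since $\sum_i(u+a_i^2)^{-1}=-h'/h$, we may normalize them so that $\prod_i\zeta_i/Y_i=\sqrt{1-h}$. It follows that $\dd\zeta_1\wedge\dots\wedge\dd\zeta_4$ has constant norm, as required.

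Next, let $\psi(u)$ satisfy $\psi'=CQ/(2P(1-h))$. Then $\dd\psi+{\rm i}\cA$ is proportional to $e/(1-h)+{\rm i}e'$, so $\dd\cA$ is of type $(1,1)$, with trace proportional to $\nabla^2\psi$. The volume element is $Pw\,\dd u$ times that of the round $S^7$, up to a constant, so
\[
\nabla^2\psi=\frac4{Pw}\big(P(1-h)\psi'\big)'=0 .
\]
Thus $\dd\cA$ lies in $su(4)$, and annihilates the parallel spinors $\eta$ of $\dd s_8^2$.

Now insert $\varepsilon=H^{-1/6}\eta$ into the Killing spinor equation
\[
\nabla_M\varepsilon+\tfrac1{288}\left(\Gamma_M{}^{NPQR}-8\delta_M^N\Gamma^{PQR}\right)F_{NPQR}\,\varepsilon=0 .
\]
We use the obvious frame, in which $e^2=H^{-1/3}(\dd\tau+\cA)$ and $A_{[3]}=\varsigma\,e^0\wedge e^1\wedge e^2$, where $\varsigma=\pm1$ is the sign of the charge. The terms containing $\dd H$ cancel, as for the ordinary M2-brane, if $\varsigma\Gamma^{012}\varepsilon=\varepsilon$. One choice of $\varsigma$ makes this compatible with the chirality of $\eta$, and we make that choice.

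The other terms are linear in ${\cal F}=H^{-1/3}\dd\cA$. For $M=0,1,2$ they are proportional to ${\cal F}_{pq}\Gamma^{pq}\varepsilon=0$. Along a transverse direction $p$, the spin connection and the flux together give
\[
-\tfrac14{\cal F}_{pq}\Gamma^2\Gamma^q\varepsilon-\tfrac\varsigma4{\cal F}_{pq}\Gamma^{01}\Gamma^q\varepsilon
=\tfrac14{\cal F}_{pq}\Gamma^q\left(\Gamma^2-\varsigma\Gamma^{01}\right)\varepsilon=0 .
\]
Two parallel spinors, each multiplied by a two-component worldvolume spinor, give four Killing spinors. They extend over the bolt because the solution is real analytic and simply connected. The holomorphic 4-form has charge $B_1-\sum_jB_j=0$ under $\xi$, so the spinors are invariant under $K$. The ten-dimensional dielectric brane therefore preserves four supercharges.

\section{Discussion}

The two branches found in~\cite{bs} persist in any intersection of flux 7-branes for which one field exceeds the sum of the others. The sphere becomes an ellipsoid, and the supergravity solutions reproduce its axes, charge, energy and open string metric. Back-reaction changes these data only through the two constants $\hat B_1$ and $Z$ of (\ref{ren}).

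On the worldvolume, the Myers potential controls all deformations through the bound (\ref{bound}). The smaller ellipsoid minimizes the energy up to the volume of the larger, and the larger sits at the top of the barrier. For F-strings the barrier becomes infinitely high as the fluxbranes become supersymmetric, and the smaller ellipsoid becomes both a global minimum of the worldvolume energy and a smooth BPS solution of supergravity.

Two questions remain. Since the supergravity energies are exactly the critical values of $\cV$, it is natural to ask whether (\ref{bound}) has a gravitational counterpart, valid for general initial data. That would extend the stability proof to finite $B_1R_{11}$. It would also be useful to have the instanton for tunnelling out of the smaller ellipsoid, which was sought in~\cite{bs} for the sphere. Our bound constrains the barrier, but does not give the tunnelling rate.

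\end{document}
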